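\documentclass[aps,pre,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\cV}{\mathcal V}
\begin{document}

\title{Exponentially long-lived jams at every density\\
in a two-dimensional traffic model with turning cars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the lattice model of city traffic of Cuesta, Mart\'\i nez, Molera,
and S\'anchez, in which cars turn with probability $\gamma$. We prove that,
for every density $0<n<1$, every $k$, and every small enough fixed
$\gamma>0$, a jam made of $k$ diagonal strips in an $L\times L$ city survives
for a time at least exponential in $L$. Its remnant velocity is of order
$k\gamma/(nL)$. Hence many jammed phases coexist at the same parameters, and
the approach to the steady state is exponentially slow.
\end{abstract}
\maketitle

Whether a traffic jam clears by itself once drivers are free to leave their
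queue is a basic question for any congested network, be it of streets or of
data links. Cellular automata are the simplest setting in which to ask it
\cite{review}. In the two-dimensional automaton of Biham, Middleton, and
Levine \cite{BML} cars never turn. Cuesta {\em et al.}\ \cite{Cuesta} let them
turn with a probability $\gamma$, and found numerically a first-order
transition to a jammed phase made of one or several diagonal strips. A
Boltzmann approximation, in which the uniform state is unstable at densities
above $1/2$, accounts for part of these observations \cite{Molera}. Similar
blockages are seen in driven lattice gases \cite{SHZ}, and exponentially slow
relaxation is familiar from a three-species model in one dimension
\cite{ABC}. The rigorous results on these traffic automata that we know of
(see also the recent account in Ref.~\cite{Rabinovich}) are for cars that do
not turn. Angel, Holroyd, and Martin \cite{AHM} proved that a random
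configuration of density close to 1 freezes, and Austin and Benjamini
\cite{AB} showed that frozen configurations of an $L\times L$ city exist with
as few as $2L$ cars. Both arguments exhibit cars that can never move. When
$\gamma>0$ there are no frozen configurations, and cars flow ceaselessly along
the borders of a jam. In this Letter we prove that, for small $\gamma$
independent of $L$, this flow nevertheless leaves the jam in place for an
exponentially long time, and that this happens at any density.

We work with model A of Ref.~\cite{Cuesta}, drawn so that streets point right
and up. Each site $(x,y)$ of an $L\times L$ periodic lattice is empty or holds
one car, of type H or V. At even time steps every car with an empty site on
its right moves there, with probability $1-\gamma$ if it is an H car and
$\gamma$ if it is a V car. At odd time steps every car with an empty site
above it moves there, with the two probabilities interchanged. All choices are
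independent, and all moves in a step are simultaneous. Two consecutive steps
make a {\em cycle}. There are $nL^2$ cars, and the velocity is the fraction of
them that move in a time step.

The jams we consider are the following. Label the diagonals by $h=y-x$ modulo
$L$, and divide them into $3k$ consecutive bands, each at least
$3\varepsilon L$ diagonals wide. In order of increasing $h$, fill the first
band with V cars and the second with H cars, leave the third empty, and repeat
$k$ times. The $2k$ borders of the empty bands will be called {\em surfaces}.
Within $\delta L$ diagonals of each surface we allow an arbitrary arrangement
of empty sites and cars of the adjacent type. We call the result a $k$-strip
state. If $\varepsilon<\min(n/2,1-n)/(3k)$ and $L$ is large, there are such
states with density $n$ and equally many cars of each type.

Our result can now be stated. {\em For every $\varepsilon>0$ there are
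$\delta>0$ and $\gamma_0>0$ with the following property. For each
$0<\gamma<\gamma_0$ there is $c>0$ such that, for all large $L$ and every
initial $k$-strip state,}
\begin{equation}
P\left(\begin{array}{c}
\text{a site more than $\varepsilon L+2$ diagonals away from all}\\
\text{initial surfaces changes during the first $e^{cL}$ cycles}
\end{array}\right)\le e^{-cL}.
\label{main}
\end{equation}
{\em Moreover, if $L^3\le t\le e^{cL}$, the expected velocity $v$, averaged
over the first $t$ cycles, satisfies}
\begin{equation}
\frac{k\gamma}{nL}\le v\le\frac{7k\gamma}{nL}.
\label{velocity}
\end{equation}
To prove this we isolate one surface and assign it an energy. We show first
that the surface stays narrow while its energy is small, and then that the
energy stays small while the surface is narrow.

\medskip
A single surface of H cars is described by occupation numbers $\sigma(y,h)$,
with row $y\in\mathbb Z_L$ and {\em height} $h\in\mathbb Z$ measured from the
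initial surface. Its {\em width} is the least integer $r\ge0$ such that all
sites with $h\le-r$ are occupied and all sites with $h>r$ are empty. A cycle
consists of a {\em turning} step, with moves $(y,h)\to(y+1,h+1)$ of
probability $\gamma$, followed by a {\em straight} step, with moves
$(y,h)\to(y,h-1)$ of probability $1-\gamma$. Exchanging $x$ and $y$ gives the
same process for a surface of V cars. An initial straight step is immaterial,
because it cannot increase the width. As long as all $2k$ widths are at most
$\varepsilon L$ at the ends of cycles, the city evolves exactly as $2k$
independent copies of this process, and no site named in (\ref{main}) changes.

We call a car a {\em candidate} if its turning move is not blocked, and a
{\em runner} if its straight move is not blocked. Row $y$ has $A_y$ candidates
and $B_y$ runners, and the totals are $A$ and $B$. We define
\begin{equation}
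\ell_y=\sum_h[\sigma(y,h)-1_{h\le0}],\qquad
g_y=1+\ell_y-\ell_{y+1}=\sum_h e_y(h),
\end{equation}
where $e_y(h)=\sigma(y,h)-\sigma(y+1,h+1)$. Candidates sit where $e_y(h)=1$.
Hence $A_y\ge g_y^+\equiv\max(g_y,0)$, with equality if $B_y=B_{y+1}=0$. Since
$\sum g_y=L$, we have $A\ge L$ and $\sum|g_y|\le2A$. The energy is
\begin{equation}
E=\sum_{y,h}(h-\tfrac12)[\sigma(y,h)-1_{h\le0}]
 =\sum_y\left(\tfrac12\ell_y^2+I_y\right),
\label{energy}
\end{equation}
where $I_y\ge B_y$ counts the {\em inversions} of row $y$, i.e., the pairs
formed by a car and a lower empty site. The second form follows by packing
each row with straight moves. Each turn raises $E$ by one, and each straight
move lowers it by one.

We take $\gamma\le1/100$ and fix the constants
\[
\theta=\frac1{32},\quad \mu=10^{-4},\quad \kappa=\frac{3\gamma}2,\quad
\nu=\frac{\gamma\theta}{24},\quad \zeta=\frac{\mu^2\varepsilon^3}2,\quad
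\delta=\frac{\sqrt\zeta}8 .
\]
The initial width is at most $\delta L$, so $E(0)\le\delta^2L^3$. From now on
time is counted in cycles. Let $\tau_1$ be the first time at which the width
exceeds $\varepsilon L$, and $\tau_2$ the first time at which $E>\zeta L^3$.
The two estimates announced above are
\begin{align}
P[\tau_1\le\min(t,\tau_2)]&\le C(t+1)e^{-c'L},\label{first}\\
P[\tau_2\le\min(t,\tau_1)]&\le C(t+1)e^{-c'L},\label{second}
\end{align}
and together they imply (\ref{main}). Here $C$ and $c'$ denote positive
constants independent of $L$, and $L$ is always assumed large. We write
$\Delta$ for the change in one cycle and $\av{\cdot}$ for averages; one-cycle
averages are conditioned on the present state.

\medskip
We begin the proof of (\ref{first}) with a balance for each pair of adjacent
diagonals. Let $b_h$ be the number of cars at height $h$, and
$a_h=\sum_{j>h}b_j$. Let $\alpha_h$ be the number of candidates at height $h$,
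and $\beta_h$ the number of runners at height $h+1$. The number of rows with a
car at $h$ and an empty site at $h+1$ is
$\beta_h+b_h-b_{h+1}=\beta_h+\nabla^2a_h$, where $\nabla^2$ is the second
difference. We follow the quantity
\[
G_h=a_h-\tfrac34\beta_h\ge\tfrac14a_h .
\]

A candidate at $(y,h)$ that turns adds 1 to $a_h$, but it has two chances of
creating a runner at height $h+1$. One is in row $y$, if $(y,h+1)$ holds a car
that does not turn. The other is in row $y+1$, if $(y+1,h)$ is empty and is
not entered. The runners created in this way are all different. A chance is
absent only if the row concerned has a car at $h$ and an empty site at $h+1$,
and each such row removes at most two chances. The number of chances thus lies
between $2\alpha_h-2(\beta_h+\nabla^2a_h)$ and $2\alpha_h$, and each is
realized with probability at least $\gamma(1-\gamma)$. Let $\xi_y$ be 0 if the
candidate does not turn, and otherwise 1 minus $3/4$ of the number of runners
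it creates in this way.

An existing runner at $(y,h+1)$ is lost in the turning step with probability
at most $2\gamma$, and then we set $\xi'_y=3/4$. With probability at least
$1-3\gamma$ it survives and moves straight, and then we set $\xi'_y=-1/4$.
Otherwise $\xi'_y=0$. In the straight step a runner is lost only by moving,
which lowers $a_h$ by one. Therefore $\Delta G_h\le\sum\xi_y+\sum\xi'_y$, and
\begin{equation}
\av{\Delta G_h}\le\Big\langle\sum\xi_y+\sum\xi'_y\Big\rangle
\le\kappa\nabla^2a_h-\frac{\gamma(1-3\gamma)}2\alpha_h
-\frac{1-15\gamma}4\beta_h .
\label{balance}
\end{equation}
The $\xi_y$ depend on the choices of disjoint sets of cars, and so do the
$\xi'_y$. Also $\av{\xi_y^2}\le\gamma$ and $|\xi_y|,|\xi_y'|\le1$. We separate
the two sums by the Cauchy--Schwarz inequality and use $e^z\le1+z+z^2$ for
$|z|\le1$. This bounds $\ln\av{e^{\theta\Delta G_h}}$ by $\theta$ times the
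right side of (\ref{balance}) plus $2\theta^2(\gamma\alpha_h+\beta_h)$, whence
\begin{equation}
\av{e^{\theta\Delta G_h}}\le
\exp[\theta(\kappa\nabla^2a_h-\gamma\alpha_h/4-\beta_h/8)].
\label{expG}
\end{equation}

To close this inequality we smooth it in $h$. For functions of $h$, a bar will
denote convolution with the weights $\omega_j=2^{-|j|}/3$, which add up to 1
and obey $\nabla^2\omega\le\omega/2$. Thus
$\nabla^2\bar a\le\nabla^2\bar G+\frac38\bar\beta$. Put
\[
D_h=\alpha_h+\beta_h,\qquad \chi_h=\theta(\bar G_h-\bar G_{h+1}).
\]
H\"older's inequality with the weights $\omega_j$ turns (\ref{expG}) into the
first line of
\begin{align}
\av{e^{\theta\Delta\bar G_h}}
&\le\exp(\kappa\chi_{h-1}-\kappa\chi_h-\theta\gamma\bar D_h/4)\nonumber\\
&\le1-2\kappa-\nu+\kappa e^{\chi_{h-1}-s}+(\kappa e^s+\nu)e^{-\chi_h}.
\label{linear}
\end{align}
We claim that the second line holds for every $0\le s\le\theta L/4$.

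Indeed, the sites of heights $h$ and $h+1$ form a ring under the allowed
moves, so $D_h\ge1$ unless this ring is empty or full. Notice also that
$|\chi_h/\theta-\bar b_{h+1}|\le\bar D_h$. There are three cases:
(i)~$\bar D_h\ge1/3$; (ii)~the ring is empty; (iii)~the ring is full and
$\bar D_h<1/3$. In case (ii) we sum $|b_j-b_{j+1}|\le D_j$ starting from
$b_{h+1}=0$. This gives $\bar b_{h+1}\le2\bar D_h$, and so
$\chi_h\le3\theta\bar D_h$. In both (i) and (ii), therefore,
$\theta\gamma\bar D_h/4\ge2\nu\psi$, where
$\psi=\min(\chi_h^+,1)\ge1-e^{-\chi_h}$. By convexity, the first line of
(\ref{linear}) is then at most
\[
\kappa e^{\chi_{h-1}-s}+\kappa e^{s-\chi_h}
+(1-2\kappa)e^{-2\nu\psi/(1-2\kappa)},
\]
and the last term is at most $1-2\kappa-\nu\psi$. In case (iii),
$\chi_h\ge\theta(L/3-1)\ge s+3$. The exponent in (\ref{linear}) is then at most
$\kappa(\chi_{h-1}-s)-2\kappa-\kappa$, and convexity gives the bound
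$\kappa e^{\chi_{h-1}-s}+\kappa e^{-2}+1-2\kappa-\kappa/2$. The claim follows
in every case.

Inequality (\ref{linear}) is linear in the variables
$F_h=e^{\theta\bar G_h}-1\ge0$:
\begin{equation}
\av{\Delta F_h}\le-(2\kappa+\nu)F_h+\kappa e^{-s}F_{h-1}
+(\kappa e^s+\nu)F_{h+1}+\kappa(e^s+e^{-s}-2).
\label{F}
\end{equation}
Let $M=\lfloor\varepsilon L/3\rfloor$. For $h>M$ we use (\ref{F}) with
$s=s_h\equiv\mu^2(2M-h)^+$, and we form
\[
\Psi=\sum_{h>M}\pi_hF_h,\qquad \pi_{2M}=1,\qquad
\pi_h/\pi_{h-1}=e^{\mu+s_h}.
\]
The series converges because $F_h=O(2^{-h})$. The resulting bound on
$\av{\Delta\Psi}$ has three kinds of terms. First, the coefficient of
$\pi_hF_h$, for $h>M$, is at most
\[
\kappa(e^\mu+e^{\mu^2-\mu}-2)-\nu(1-e^{-\mu})\le3\kappa\mu^2-\nu\mu/2<0 .
\]
Second, the last terms of (\ref{F}) add up to at most a constant, since
$\pi_{2M-j}=\exp[-\mu j-\mu^2j(j-1)/2]$. Third, there is a boundary term
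$\kappa e^\mu\pi_MF_M$. It is less than 1 before $\tau_2$, because then
\[
\theta\bar G_M\le\theta(a_M+2L)\le\theta(\zeta L^3/M+2L)\le\mu^2M^2/2 .
\]
Initially $\bar G_h\le CL\,2^{M/2-h}$ for $h>M$, so $\Psi(0)\le1$. Hence the
mean of $\Psi$ at time $\min(t,\tau_1,\tau_2)$ is at most $C(t+1)$. On the
other hand, a car above height $\varepsilon L$ makes $\bar G_{3M}\ge1/12$, and
so $\Psi\ge\theta e^{\mu M}/12$. Markov's inequality bounds the probability of
this event. Deep empty sites obey the same bound, because
$\sigma(y,h)\to1-\sigma(-y,1-h)$ preserves the dynamics, the width, and the
energy. This proves (\ref{first}).

\medskip
We turn to (\ref{second}), for which we must show that even a gentle slope of
the surface costs energy at a definite rate. If rows were repacked instantly,
cars would cross the {\em bond} $y$, from row $y$ to row $y+1$, at rate
$\gamma g_y^+$. This is a process of misanthrope type, two copies of which can
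be compared through the basic coupling \cite{coupling}. We will couple the
true surface to a flat reference of this kind, and bound the errors due to
imperfect packing. Three large integers will be used:
$R=\lceil4/\delta\rceil$, then $T$, and then $K$. The value of $\gamma_0$ is
chosen last. Constants written $C_1$ may depend on $R$ and $T$ only. Those
implied by $O(\cdot)$ may also depend on $K$, but not on $\gamma$ or $L$.

The reference is a set of integers $0\le w_y\le W\equiv T^2$, initially zero,
with spatial mean $\bar w$. We define
\[
\ell'_y=w_{y-1}-w_y,\qquad g'_y=1+\ell'_y-\ell'_{y+1},\qquad
r_y=g_y'^+\,1_{w_y<W}.
\]
A bond with $w_y=W$ is called {\em capped}; it has $g'_y\le1$. In every cycle
each bond receives a list of independent coins, each successful with
probability $\gamma$. The $j$th candidate of row $y$, counted from below,
turns if the $j$th coin succeeds, and $X_y$ denotes the number of these turns.
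We set $X'_y=1$ if one of the first $r_y$ coins succeeds, and $X'_y=0$
otherwise, and we add $X'_y$ to $w_y$. Afterwards, with probability
$\gamma/T$, the whole of $w$ is reset to zero. Each crossing of bond $y$
lowers $g_y$ (or $g'_y$) by 2 and raises its two neighbors by 1.

The reference is a Markov chain by itself, and we need three of its
properties. The first is
\begin{equation}
\sum_{y\in J}g'_y\ge-1\quad\text{for every interval $J$ of bonds},
\label{interval}
\end{equation}
a constraint familiar from sandpiles \cite{Dhar}. It holds when $w=0$. It is
preserved for a single bond, since only bonds with $g'\ge1$ are crossed. A
longer interval loses at most 1 for each end that is crossed, and applying
(\ref{interval}) to the interval without those ends shows that it had that
much to spare.

The second property is that, without resets and starting from $w=0$,
\begin{equation}
m(t)\equiv\av{w_y(t)}\le2\gamma t,\qquad {\rm Var}\,w_y(t)\le2\gamma t .
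\label{variance}
\end{equation}
By translation invariance $\av{g'_y}=1$, so $\av{g_y'^+}\le2$ and
$m(t)-m(t-1)\le2\gamma$. For the variance we adapt a martingale argument of
Aldous \cite{Aldous}. Two copies with $w\le\tilde w\le w+1$ keep this relation
when run with the same coins, because $\tilde r_y\ge r_y$ where
$\tilde w_y=w_y$, and $\tilde r_y\le r_y$ where $\tilde w_y=w_y+1$. Let
$m_i(w)$ be the mean of $w_y$ after $i$ cycles started from $w$. The increment
of the martingale $m_{t-i}(w(i))$ is the centered version of
\[
Y_i=m_{t-i-1}(w(i+1))-m_{t-i-1}(w(i)),
\]
and the coupling gives $0\le Y_i\le1$. The variance of the increment is
therefore at most $\av{Y_i}=m(t)-m(t-1)\le2\gamma$, which proves
(\ref{variance}).

The third property concerns the stationary law of the chain with resets. Let
$z_y=|w_y-\bar w|/T$ and
\[
f(w)=L/T+\sum_y\left[z_y^2+z_y(|g'_y|+2)+2\cdot1_{w_y=W}\right].
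\]
The time since the last reset has mean at most $T/\gamma$. So (\ref{variance})
gives $\av{z_y^2}\le2/T$ and $P(w_y=W)\le2/T$. Next, $\frac12\sum\ell_y'^2$
grows in a cycle by at most $\sum X'_y(2-g'_y)$, and a reset cannot raise it.
Stationarity thus requires $\av{X'_y(g'_y-2)}\le0$. If $\gamma(2W+1)\le1$, a
bond with $g'\ge3$ is crossed with probability at least $\gamma g'/2$. It
follows that $\av{g'(g'-2)1_{g'\ge3}}\le2$, and so $\av{g'^2}\le10$. By the
Cauchy--Schwarz inequality, the stationary mean $f_*$ of $f$ is at most
$16L/\sqrt T$. Because of the resets, the series
$u(w)=\gamma\sum_{t\ge0}[\av{f(w(t))}_{w(0)=w}-f_*]$ converges, and
\begin{equation}
|u|\le T\max f=O(L),\qquad \av{\Delta u}\le\gamma\,(16L/\sqrt T-f).
\label{u}
\end{equation}

\medskip
We now measure the mismatch between surface and reference. Put
\[
d_y=g_y-g'_y,\qquad \hat g_y=\max(g_y,-1),\qquad
\Gamma_y=(|\hat g_y-g'_y|-1)\,1_{g_y^+\ne g_y'^+}.
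\]
Since $g'_y\ge-1$, we have
\begin{equation}
0\le\Gamma_y\le|g_y^+-g_y'^+|\le|\hat g_y-g'_y|\le1+\Gamma_y,
\label{Gamma}
\end{equation}
and $\Gamma_y=d_y-1$ whenever $d_y\ge2$. The $\Gamma_y$ will be our source of
dissipation. They may all vanish on a gentle slope, so we also need to count
the places where dissipation is about to occur.

A {\em pattern} of length 0 is a bond with $d_y\ge2$, and it has weight 1. A
pattern of length $p\ge1$ is an interval of bonds $y,\dots,y+p$ on which
$d=(1,0,\dots,0,1)$. By (\ref{interval}) the sum of $g$ over it is positive,
so there is a least $j\in\{0,\dots,p\}$ with $g_{y+j}\ge1$. We give this
pattern the weight $5^{-p^2-j}$. Let $\Phi\le L$ be the total weight of the
patterns of length at most $R$.

Let ${\cal L}\Phi$ be the sum of the changes of $\Phi$ over the following
elementary moves. At each bond there are $\min(g^+,g'^+)$ {\em shared} moves,
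in which both systems make one crossing. There are also $|g^+-g'^+|$
{\em unshared} moves, in which only the system with the larger value does.
These are the effects of single coins when rows are packed and no bond is
capped. We claim that
\begin{equation}
{\cal L}\Phi\ge\Phi-7\sum_y\Gamma_y .
\label{LPhi}
\end{equation}

Take first a pattern with $p\ge1$. Inside it, unshared moves occur only at the
two ends. They shorten it by one, and so multiply its weight by at least 5.
Shared moves leave $d$ unchanged, and could increase $j$ only if made at
$y+j$. If $j\ge1$, then $g_y=0$ and $g'_y=-1$, and (\ref{interval}) forces
$g=0$ on $y,\dots,y+j-1$. In that case there is at least one move at $y+j$,
and each such move lowers $j$ or shortens the pattern. If $j=0$, there is one
unshared move at $y$. A shared move at $y$ increases $j$ only when
$(g_y,g'_y)=(2,1)$, and then there is just one. So in every case one move
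gains at least four times the weight, and at most one shared move loses
weight. Finally, we count the pattern as lost after an unshared move at either
of its two outer neighbors. By (\ref{Gamma}) there are at most
$2+\Gamma_{y-1}+\Gamma_{y+p+1}$ such moves. The net contribution of the
pattern is thus at least its weight minus $\Gamma_{y-1}+\Gamma_{y+p+1}$.

A pattern of length 0 can be lost only through unshared moves at $y$ or
$y\pm1$. As $\Gamma_y\ge1$, it contributes at least
$1-5\Gamma_y-\Gamma_{y-1}-\Gamma_{y+1}$. Under any one move, the patterns that
we have not counted as lost go over into distinct patterns. Each bond is an
outer neighbor of at most two patterns, so (\ref{LPhi}) follows.

High energy forces either many runners or many patterns. Precisely, if the
width is at most $L$ and $E\ge\zeta L^3/4$, then
\begin{equation}
B\ge\zeta L/8\qquad\text{or}\qquad\Phi+3\sum\Gamma_y\ge c_0L,
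\label{alternative}
\end{equation}
where $c_0=5^{-R^2-R}\delta/2$. To see this, notice that $I_y\le L^2$, and
that $I_y=0$ in a row without runners. If $B<\zeta L/8$, Eq.~(\ref{energy})
then gives $\max|\ell_y|\ge4\delta L$. The spatial mean of $\ell$ is conserved
and has modulus at most $\delta L$. Hence $\ell$ drops by at least $\delta L$
along some interval, and on it $\sum d_y\ge\delta L-2W$. List the nonzero
$d_y$ of this interval in order. Each entry 1 starts a pattern, unless it is
the last entry or is followed by an entry that is negative or at least 2. The
number of patterns is therefore at least
\[
\sum d_y-1-\sum_{d_y\ge2}(d_y+1)\ge\delta L-2W-1-3\sum\Gamma_y .
\]
At most $L/R\le\delta L/4$ of them are longer than $R$, which gives
(\ref{alternative}).

\medskip
We can now assemble a Lyapunov function. Let $Q$ be the number of inversions
whose two sites are at most $K$ apart. Put $\lambda=1-K^{-3}$ and
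$q_y=\hat g_y-g_y\ge0$, and define
\begin{align}
U&=E-\sum\ell_y\ell'_y+\tfrac12\sum\ell_y'^2+\sum(w_y-\bar w+W)q_y
\nonumber\\
&=E+\sum(w_y-\bar w)(\hat g_y-1)+\tfrac12\sum\ell_y'^2+W\sum q_y,
\label{U}\\
\cV&=U-\lambda Q-\Phi/20+u .
\end{align}
The two forms of $U$ agree after a summation by parts. For packed rows, the
first three terms of the first form add up to $\frac12\sum(\ell_y-\ell'_y)^2$.
We examine in order the straight step, the turning step, and the reset.

In the straight step only $E$ and $Q$ change. The moves involve disjoint pairs
of sites, so they can be made one at a time. Each removes one inversion and
shortens the other inversions that it affects, so it lowers $Q$ by at most 1.
Every runner present at the start of the cycle moves with probability at least
$1/2$. This step therefore contributes at most $-B/(2K^3)$ to
$\av{\Delta\cV}$.

In the turning step, a single turn from $(y,h)$ changes $Q$ by
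$\sum_{1\le|j|\le K}e_y(h+j)$. Since $Q$ is quadratic in $\sigma$ and has
range $K$, its mean change is
\[
\gamma\sum_yS_y+O(\gamma^2A),\qquad
S_y=\sum_{h:\,e_y(h)=1}\ \sum_{1\le|j|\le K}e_y(h+j).
\]
Call bond $y$ {\em tame} if $B_y=B_{y+1}=0$ and $g_y\le K$, and {\em wild}
otherwise. Then
\begin{equation}
\begin{array}{ll}
S_y=g_y^+(g_y-1)&\text{if $y$ is tame},\\
S_y\ge KA_y-32K^2(B_y+B_{y+1})\quad&\text{if $y$ is wild}.
\end{array}
\label{S}
\end{equation}
Indeed, if there are no runners in the two rows and $g_y>0$, then $e_y$ is the
indicator of an interval of length $g_y$, and both statements follow. If there
are runners, $e_y$ changes value at most $4(B_y+B_{y+1})$ times. The inner sum
then equals $2K$ for all but $8K(B_y+B_{y+1})$ candidates, and it is never
below $-2K$.

To find the change of $U$ in the turning step we insert
$\Delta\ell_y=X_{y-1}-X_y$, and its analog for $\ell'$, in the first form of
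(\ref{U}). We use $\frac12\sum(\Delta\ell'_y)^2\le\sum X'_y$,
$\Delta\bar w\ge0$, and $0\le w_y-\bar w+W\le2W$. The change is at most
\[
\sum_y\left[X_yg'_y+X'_y(\hat g_y-g'_y+1)-2X_yX'_y
+X'_y(X_{y-1}+X_{y+1})+2W(\Delta q_y)^+\right].
\]
Here $\av{X_y}=\gamma A_y$, $\av{X'_y}=\gamma r_y+O(\gamma^2)$, and
$\av{X_yX'_y}\ge\gamma\min(A_y,r_y)$. The fourth terms add up to
$O(\gamma^2A)$ on average. We always have $(\Delta q_y)^+\le2X_y$ and
$|\hat g_y|\le A_y+1$. At a tame bond, $\Delta q_y>0$ requires $X_y\ge2$. Up
to a total error $O(\gamma^2A)$, a tame uncapped bond thus contributes to the
mean change of $U-\lambda Q$ at most $\gamma$ times
\begin{multline}
g^+g'+g'^+(\hat g-g'+1)-2\min(g^+,g'^+)-\lambda g^+(g-1)\\
=-|g^+-g'^+|\,\Gamma+(1-\lambda)g^+(g-1)\le-\Gamma^2+1/K .
\label{tame}
\end{multline}
A cap matters only if $g'=1$, and then it adds $2\min(g^+,1)-\hat g\le1$ to
(\ref{tame}). A wild bond contributes at most
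$\gamma[C_1(A_y+1)-\lambda S_y]$.

The function $\Phi$ is a sum of terms with values in $[0,1]$, one for each
position and length. Each term is affected by the coins of at most $R+3$
consecutive bonds. Two relevant coins of its tame bonds succeed together with
probability $O(\gamma^2)$. A relevant coin of a wild bond $y$ succeeds with
probability at most $\gamma(A_y+2W+1)$. An elementary move affects three
bonds, and so changes $\Phi$ by at most 6, and a cap alters the effect of only
one coin. Hence the mean change of $\Phi$ in the turning step is at least
\begin{equation}
\gamma\Big[{\cal L}\Phi-12\sum_y1_{w_y=W}-C_1\sum_{\rm wild}(A_y+1)\Big]
-O(\gamma^2L).
\label{dPhi}
\end{equation}

By the second form of (\ref{U}), a reset raises $U-\Phi/20$ by at most
$L+\sum|w_y-\bar w|\,|\hat g_y-1|$. The preceding turning step changes this
bound by $O(\gamma A)$ on average. Resets therefore contribute at most
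\begin{equation}
\gamma\Big[L/T+\sum_yz_y|\hat g_y-1|\Big]+O(\gamma^2A).
\label{reset}
\end{equation}
At tame bonds, (\ref{Gamma}) gives
$z_y|\hat g_y-1|\le z_y(|g'_y|+2)+z_y^2+\Gamma_y^2/4$. At wild bonds we use
the bound $T(A_y+2)$ instead.

We now add these contributions. The errors from caps and resets that depend on
$w$ alone total at most $\gamma f$, and (\ref{u}) replaces them by
$16\gamma L/\sqrt T$. We use (\ref{LPhi}), together with
$\Gamma_y^2\ge\Gamma_y$ at tame bonds and $\Gamma_y\le C_1(A_y+1)$ at wild
ones. The result is
\begin{multline}
\av{\Delta\cV}\le\gamma\Big[-\frac25\sum_y\Gamma_y-\frac\Phi{20}
+\frac{16L}{\sqrt T}+\frac LK
+\sum_{\rm wild}\{C_1(A_y+1)-\lambda S_y\}\Big]\\
-\frac B{2K^3}+O(\gamma^2A).
\label{total}
\end{multline}
Choose $T$ with $16/\sqrt T\le c_0/80$, and then $K\ge\max(80/c_0,4C_1+2)$. A
wild bond has $A_y+B_y+B_{y+1}\ge1$. By (\ref{S}), its term in braces is
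therefore at most $-A_y+33K^2(B_y+B_{y+1})$. Write
$Z=\sum_y\Gamma_y+\sum_{\rm wild}A_y$. For small $\gamma$, Eq.~(\ref{total})
becomes
\[
\av{\Delta\cV}\le-\gamma\Big[\frac{\Phi+3\sum\Gamma_y}{20}+\frac Z4
-\frac{c_0L}{40}\Big]-\frac B{4K^3}+O(\gamma^2A).
\]
Under either alternative of (\ref{alternative}), and for small $\gamma$, this
is at most $-\gamma(c_0L/40+Z/4)-B/(8K^3)+O(\gamma^2A)$. At tame bonds
$A_y\le g'_y+2+\Gamma_y$, so $A\le3L+Z$. We can thus fix $\gamma_0$, depending
on $\varepsilon$ alone, such that for $\gamma<\gamma_0$, and before $\tau_1$,
\begin{equation}
\av{\Delta\cV}\le-\frac{c_0\gamma}{240}\,(A+B)
\qquad\text{whenever }E\ge\zeta L^3/4 .
\label{drift}
\end{equation}

The last step is the usual exponential form of a drift bound \cite{Hajek}. A
cycle contains at most $A$ turns and $B+2A$ straight moves. Together with
$\sum|g_y|\le2A$ and $L\le A$, this gives $|\Delta\cV|\le C(A+B)$. Up to time
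$\tau_1$ we also have $A+B\le CL^2$ and $|\cV-E|\le CL^2$. Take
$\vartheta=c_1/L^2$, with $c_1>0$ small and independent of $L$. Then
(\ref{drift}) and $e^z\le1+z+z^2$ give $\av{e^{\vartheta\Delta\cV}}\le1$ when
$E\ge\zeta L^3/4$. When $E<\zeta L^3/4$, the next value of $\cV$ is at most
$\zeta L^3/4+CL^2$, and the initial value obeys the same bound. The mean of
$e^{\vartheta\cV}$ at time $\min(t,\tau_1,\tau_2)$ is therefore at most
$(t+1)\exp[\vartheta(\zeta L^3/4+CL^2)]$. On the event in (\ref{second}),
$\cV\ge\zeta L^3-CL^2$ at that time. Markov's inequality gives (\ref{second})
with $c'=c_1\zeta/2$, and the proof of (\ref{main}) is complete.

\medskip
The remnant velocity follows from the balance (\ref{balance}). Summing it over
$h$, with $\sum_h\nabla^2a_h=L$, we get
\[
\av{\Delta(E-\tfrac34B)}\le1.5\,\gamma L-0.485\,\gamma A .
\]
Up to time $\tau_1$ we have $0\le E-\frac34B\le E\le L^3$. The mean number of
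turns in a cycle is $\gamma A\ge\gamma L$. For $L^3\le t\le e^{cL}$, the mean
number of turns up to time $\min(t,\tau_1)$ thus lies between
$[1-o(1)]\gamma Lt$ and $[3.1+o(1)]\gamma Lt$. The number of straight moves
differs from the number of turns by the change of $E$, which is at most $L^3$.
The event that some surface exceeds the width $\varepsilon L$ before time $t$
has exponentially small probability, and its contribution is negligible.
Adding the moves of the $2k$ surfaces and dividing by $2t\,nL^2$ yields
(\ref{velocity}).

These results bear on the phase diagram in three ways. First, jams exist as
long-lived phases far below the densities at which they appear from random
initial conditions in simulations \cite{Cuesta}, or through the linear
instability of Ref.~\cite{Molera}. The lowest density at which they exist
tends to zero with $\gamma$, even though the limit $L\to\infty$ is taken
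first. Second, given $n$ and $k_0$, the phases with $1,2,\dots,k_0$ strips are
all exponentially long-lived at one and the same small $\gamma$.
Equation~(\ref{velocity}) confirms for them the explanation proposed in
Ref.~\cite{Cuesta}, that the remnant motion comes from the borders and grows
with their number. Third, compare a one-strip state with a translate of it,
chosen so that the middle of a full band of one lies in the middle of the
empty band of the other. By (\ref{main}), their laws stay at total variation
distance at least $1-2e^{-cL}$ for $e^{cL}$ cycles. The time needed to forget
the initial condition is therefore at least exponential in $L$.

The exponential order in (\ref{main}) cannot be improved. The highest car of a
surface is always a candidate, and in each cycle it turns and fails to go
straight with probability at least $\gamma^2$. It thus leaves the neighborhood
of the surface within $L$ cycles with probability at least $\gamma^{2L}$. In
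other respects the result has limits. The value of $\gamma_0$ given by the
proof is extremely small, and it depends on $n$ and $k$. We have not shown
that strips form out of random initial conditions, nor determined which phase
dominates the steady state. The location of the transition, the freely moving
phase, and model B of Ref.~\cite{Cuesta} are not covered.

In summary, we have proved that the diagonal jams of two-dimensional traffic
withstand a fixed, nonzero probability of turning. They do so at every
density, for exponentially long times, and with a remnant velocity of order
$\gamma/(nL)$ per strip. Their stability comes from the flow of cars along the
borders, which levels any macroscopic deformation. Deciding whether it
persists for all $\gamma<1/2$ is the natural next step, as this bears on the
position of the critical point.

\end{document}
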